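\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quotients of spaces with no $\ell_p$ or $c_0$ spreading model]
{On quotients of spaces with no $\ell_p$ or $c_0$ spreading model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of a theorem of S.A. Argyros and
K. Beanland: a separable Banach space without an $\ell_1$ spreading model is a
quotient of a separable space with no $\ell_p$ ($1\leq p<\infty$) or $c_0$
spreading model. The space is defined by a single implicit equation, from which
the quotient property follows at once.
\end{abstract}

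\maketitle

\section{Introduction}

Let $1\leq p\leq\infty$. A sequence $(w_n)$ in a Banach space \emph{generates an
$\ell_p$ spreading model} with constant $\delta>0$ if
\begin{equation}\label{sm}
\delta\|(a_i)_{i=1}^n\|_p\leq\Big\|\sum_{i=1}^n a_iw_{l_i}\Big\|
\leq\frac1\delta\|(a_i)_{i=1}^n\|_p
\end{equation}
whenever $n\leq l_1<\cdots<l_n$ and $a_1,\ldots,a_n$ are scalars. A space
containing such a sequence \emph{admits} an $\ell_p$ spreading model. When
$p=\infty$ one speaks of a $c_0$ spreading model.

E. Odell and Th. Schlumprecht \cite{OS} constructed an infinite dimensional space
admitting none of these spreading models. Its norm is given by an implicit
equation, in the manner of T. Figiel and W.B. Johnson \cite{FJ}. In
\cite[Theorem 11.3]{AMP} the construction is carried out over a general ground
space with no $\ell_1$ spreading model. Combining this method with the quotient
constructions of \cite{AT}, S.A. Argyros and K. Beanland obtained the following
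dichotomy \cite[Theorem 1]{AB}. The purpose of this note is to give it a simpler
proof.

\begin{thm}\label{dichotomy}
Every separable Banach space $X$ satisfies one, and only one, of the following.
\begin{enumerate}
\item $X$ admits an $\ell_1$ spreading model.
\item $X$ is a quotient of a separable Banach space $Y$ which admits no $\ell_p$
spreading model, $1\leq p<\infty$, and no $c_0$ spreading model.
\end{enumerate}
\end{thm}

The proof in \cite{AB} builds three spaces in turn: a space $Z$ with a bimonotone
basis that maps onto $X$, a ground space over $Z$, and an Odell--Schlumprecht
extension of the ground space. The hypothesis on $X$ is carried through these
stages by results of \cite{AT}, of Rosenthal and of Erd\H{o}s and Magidor. The
longest step is a tree analysis of the norming functionals, which shows that the
third space maps onto $Z$. The transfinite modification of R.M. Causey and
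K.V. Navoyan \cite[Section 5]{CN} starts from the same ground space.

Our argument uses one space. Let $Q:\ell_1\to X$ be the classical map of Banach
and Mazur \cite{BM}, which sends the unit vectors to a dense sequence in the
sphere of $X$. (This map is also behind the space $Z$ above; see \cite{AT,S}.) In
the Odell--Schlumprecht equation we replace the term $\|y\|_\infty$ by $\|Qy\|$.
The resulting norm lies between $\|Qy\|$ and $\|y\|_1$, so $Q$ automatically
remains a quotient map. Moreover, the hypothesis on $X$ now applies directly to
the new term, using only the definition (\ref{sm}).

What remains is one estimate on long averages of block vectors,
Lemma \ref{averages}. Its proof borrows from \cite[Theorem 1.3]{OS} the idea of
taking a weak limit in $\ell_2$ of the sequences of partial norms and treating
their first coordinates and their tails separately. In \cite{OS} and \cite{AB}
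one first reduces, by the argument of R.C. James \cite{J}, to an almost isometric
$\ell_1$ spreading model. We avoid that reduction, and the numerical estimates
that follow it, by bounding the asymptotic norm of the averages in terms of
itself.

Section 2 contains two elementary lemmas on spreading models. In section 3 we
define the space $Y_X$ and exclude its $\ell_p$ and $c_0$ spreading models. In
section 4 we check that $X$ is a quotient of $Y_X$ and deduce
Theorem \ref{dichotomy}. None of the results mentioned above is assumed.

\section{Sequences generating spreading models}

Scalars may be real or complex. We write $B_X$ and $S_X$ for the closed unit ball
and the unit sphere of $X$, and $(e_n)$ for the unit vectors of the space $c_{00}$
of finitely supported sequences. For $E,F\subset\nn$, the notation $E<F$ means
$\max E<\min F$, and $Ey$ is the restriction of $y\in c_{00}$ to $E$. A
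\emph{block sequence} in a space with a basis is a sequence of nonzero finitely
supported vectors with $\supp y_1<\supp y_2<\cdots$.

Condition (\ref{sm}) passes to subsequences, and it gives
$\delta\leq\|w_n\|\leq1/\delta$ for all $n$. The first lemma is the usual
reduction to block sequences.

\begin{lem}\label{blocks}
Let $1\leq p\leq\infty$ and let $Y$ have a Schauder basis. If some sequence in $Y$
generates an $\ell_p$ spreading model, then so does some block sequence in $B_Y$.
\end{lem}

\begin{proof}
Let $(w_n)$ satisfy (\ref{sm}). It is bounded, so we may assume that it converges
in each coordinate. Then $d_n=w_{2n}-w_{2n+1}$ tends to zero in each coordinate.
For $n\leq l_1<\cdots<l_n$, applying (\ref{sm}) to the $2n$ indices $2l_i$ and
$2l_i+1$ gives
$$\delta\|(a_i)\|_p\leq\Big\|\sum_{i=1}^na_id_{l_i}\Big\|
\leq\frac2\delta\|(a_i)\|_p.$$
There are a subsequence $(d_n')$ of $(d_n)$ and a block sequence $(y_n)$ with
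$\sum_n\|d_n'-y_n\|<\delta/2$. Indeed, at each step choose $d_n'$ whose projection
on the coordinates up to $\max\supp y_{n-1}$ is small, and delete from it this
projection and a small tail. Since $\max_i|a_i|\leq\|(a_i)\|_p$, the sequence
$(y_n)$ satisfies the displayed estimates with constants $\delta/2$ and
$2/\delta+\delta/2$. A suitable multiple of it lies in $B_Y$.
\end{proof}

The absence of $\ell_1$ spreading models in $X$ will be used only through the
next lemma. Its point is that the sets $F_n$ all have the same size.

\begin{lem}\label{small}
Suppose that $X$ admits no $\ell_1$ spreading model. Let $(w_i)$ be a bounded
sequence in $X$ and $\ee>0$. Then there are $m\in\nn$, sets $F_1<F_2<\cdots$ of
cardinality $m$, and scalars $(a_i)$ such that for every $n$
$$\sum_{i\in F_n}|a_i|=1\quad\text{and}\quad
\Big\|\sum_{i\in F_n}a_iw_i\Big\|<\ee.$$
\end{lem}

\begin{proof}
Call a finite set $F$ \emph{good} if $\|\sum_{i\in F}a_iw_i\|<\ee$ for some
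scalars with $\sum_{i\in F}|a_i|=1$. If the conclusion fails, then for each $m$
there is an $N_m$ such that $[N_m,\infty)$ contains no good set of cardinality
$m$. We may take $N_1<N_2<\cdots$. For $m\leq l_1<\cdots<l_m$ the set
$\{N_{l_1},\ldots,N_{l_m}\}$ is not good. Hence $(w_{N_l})_l$ satisfies the lower
estimate in (\ref{sm}) with $p=1$ and constant $\ee$. Being bounded, it generates
an $\ell_1$ spreading model, contrary to the hypothesis.
\end{proof}

\section{The construction of $Y_X$ and its spreading models}

Fix a separable Banach space $X\neq\{0\}$ and a sequence $(x_n)$ which is dense in
$S_X$, with repetitions allowed. Let $Q:c_{00}\to X$ be the linear map with
$Qe_n=x_n$.

\begin{prop}\label{norm}
There is a norm $\|\cdot\|$ on $c_{00}$ such that
\begin{equation}\label{implicit}
\|y\|=\max\Big\{\|Qy\|,\ \Big(\sum_{k=1}^\infty4^{-k}\|y\|_{(k)}^2\Big)^{1/2}\Big\},
\end{equation}
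where
$$\|y\|_{(k)}=\sup\Big\{\sum_{i=1}^d\|E_iy\|:\ d\leq k!,\
E_1<\cdots<E_d\text{ finite intervals}\Big\}.$$
It has the following properties.
\begin{itemize}
\item[(a)] $\|Qy\|\leq\|y\|\leq\|y\|_1$. In particular, $\|e_n\|=1$.
\item[(b)] $\|Ey\|\leq2\|y\|$ for every finite interval $E$.
\item[(c)] $\|\sum_{i=1}^{k!}y_i\|\geq2^{-k}\sum_{i=1}^{k!}\|y_i\|$ for every $k$
and every block sequence $(y_i)$.
\end{itemize}
\end{prop}

\begin{proof}
We use the Knaster--Tarski fixed point argument. Let $\mathcal P$ be the set of
seminorms $\rho$ on $c_{00}$ with $\rho\leq\|\cdot\|_1$. For $\rho\in\mathcal P$
let $\Phi\rho$ be the right side of (\ref{implicit}), computed with $\rho(E_iy)$
in place of $\|E_iy\|$. Since $\|Qy\|\leq\|y\|_1$, $\sum_i\rho(E_iy)\leq\|y\|_1$
and $\sum_k4^{-k}=1/3$, the map $\Phi$ sends $\mathcal P$ into itself. It also
preserves the pointwise order.

Let $\sigma\in\mathcal P$ be the supremum of all $\rho\in\mathcal P$ with
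$\rho\leq\Phi\rho$; the zero seminorm is one of them. Each such $\rho$ satisfies
$\rho\leq\Phi\rho\leq\Phi\sigma$, so $\sigma\leq\Phi\sigma$. Then
$\Phi\sigma\leq\Phi(\Phi\sigma)$, and hence $\Phi\sigma\leq\sigma$. Thus
$\|\cdot\|=\sigma$ satisfies (\ref{implicit}) and (a).

By (\ref{implicit}) we have $\|y\|\geq2^{-k}\|y\|_{(k)}$. This gives (c), and for
$k=1$ it gives (b). Finally, (b) with $E=\{n\}$ yields $|y(n)|\leq2\|y\|$, so
$\|\cdot\|$ is a norm.
\end{proof}

\begin{defn}
$Y_X$ is the completion of $c_{00}$ under the norm of Proposition \ref{norm}.
\end{defn}

By (a) and (b), $(e_n)$ is a normalized Schauder basis of $Y_X$.

\begin{thm}\label{nosm}
$Y_X$ admits no $\ell_p$ spreading model for $1<p<\infty$ and no $c_0$ spreading
model. If $X$ admits no $\ell_1$ spreading model, then neither does $Y_X$.
\end{thm}

The proof needs one lemma. For a sequence $(z_n)$ and a finite set $F\subset\nn$
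put $z_F=\sum_{n\in F}z_n$. For a function $g$ of finite sets,
$\limsup_{|F|\to\infty}g(F)$ stands for $\inf_N\sup_{|F|\geq N}g(F)$.

\begin{lem}\label{averages}
Let $\ee>0$ and let $(z_n)$ be a block sequence in $B_{Y_X}$ with
$\|Qz_n\|\leq\ee$ for all $n$. Then, after passing to a subsequence,
$$\limsup_{|F|\to\infty}\frac{\|z_F\|}{|F|}\leq\ee.$$
\end{lem}

\begin{proof}
For $y\in c_{00}$ let $V(y)=(2^{-k}\|y\|_{(k)})_k\in\ell_2$, so that
$\|y\|=\max\{\|Qy\|,\|V(y)\|_2\}$. The vectors $V(z_n)$ lie in $B_{\ell_2}$. Pass
to a subsequence so that $V(z_n)=v+u_n$, where $v\in B_{\ell_2}$ and $(u_n)$ is
weakly null. Pass to a further one so that $|\langle u_m,u_n\rangle|\leq1/n$ for
$m<n$. Then for every finite $F$
\begin{equation}\label{orth}
\Big\|\sum_{n\in F}u_n\Big\|_2^2\leq\sum_{n\in F}\big(\|u_n\|_2^2+2\big)\leq6|F|.
\end{equation}
For this subsequence let
$$\lambda=\limsup_{|F|\to\infty}\frac{\|z_F\|}{|F|}\in[0,1].$$
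Fix $\mu>\lambda$ and $K\in\nn$. We estimate separately the first $K$ coordinates
of $V(z_F)$ and the remaining ones.

Since $\mu>\lambda$ and $\|z_G\|\leq|G|$, there is a constant $C$ with
$\|z_G\|\leq\mu|G|+C$ for all finite sets $G$. Given intervals $E_1<\cdots<E_d$,
let $G_i=\{n\in F:\supp z_n\subset E_i\}$. These sets are disjoint. At most two of
the supports of the $z_n$ meet $E_i$ without being contained in it, so
Proposition \ref{norm}(b) gives
$$\|E_iz_F\|\leq\|z_{G_i}\|+4\leq\mu|G_i|+C+4.$$
Summing over $i$ we get $\|z_F\|_{(k)}\leq\mu|F|+k!\,(C+4)$, and therefore
\begin{equation}\label{head}
\Big(\sum_{k\leq K}4^{-k}\|z_F\|_{(k)}^2\Big)^{1/2}
\leq\frac{\mu|F|+K!\,(C+4)}{\sqrt3}.
\end{equation}

Each $\|\cdot\|_{(k)}$ satisfies the triangle inequality, so
$0\leq V(z_F)\leq|F|v+\sum_{n\in F}u_n$ coordinatewise. Put
$t_K=(\sum_{k>K}v(k)^2)^{1/2}$. By (\ref{orth}),
\begin{equation}\label{tail}
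\Big(\sum_{k>K}4^{-k}\|z_F\|_{(k)}^2\Big)^{1/2}\leq t_K|F|+\sqrt{6|F|}.
\end{equation}

Insert (\ref{head}), (\ref{tail}) and $\|Qz_F\|\leq\ee|F|$ into (\ref{implicit}).
Dividing by $|F|$ and letting $|F|\to\infty$ gives
$$\lambda\leq\max\Big\{\ee,\ \frac{\mu}{\sqrt3}+t_K\Big\}.$$
Now let $K\to\infty$ and $\mu\downarrow\lambda$. We obtain
$\lambda\leq\max\{\ee,\lambda/\sqrt3\}$, which forces $\lambda\leq\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosm}]
Suppose that a sequence $(y_n)$ in $Y_X$ generates an $\ell_p$ spreading model
with constant $\delta$, where $1\leq p\leq\infty$. By Lemma \ref{blocks} we may
assume that it is a block sequence in $B_{Y_X}$.

First let $p>1$. For $N=k!$, Proposition \ref{norm}(c) and (\ref{sm}) give
$$2^{-k}N\delta\leq\Big\|\sum_{i=N+1}^{2N}y_i\Big\|\leq\frac{N^{1/p}}{\delta},$$
where $1/\infty=0$. Thus $(k!)^{1-1/p}\leq2^k/\delta^2$, which is false for large
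$k$.

Now let $p=1$ and suppose that $X$ admits no $\ell_1$ spreading model. Apply
Lemma \ref{small} to $(Qy_i)$ with $\ee=\delta/2$, and put
$z_n=\sum_{i\in F_n}a_iy_i$. Then $(z_n)$ is a block sequence in $B_{Y_X}$ with
$\|Qz_n\|<\delta/2$. Let $F$ be a finite set with $\min F\geq m|F|$. The vector
$z_F$ is a linear combination of $m|F|$ of the $y_i$, all with $i\geq m|F|$, and
the moduli of its coefficients add up to $|F|$. By (\ref{sm}),
$$\|z_F\|\geq\delta|F|.$$
Every infinite subset of $\nn$ contains such sets $F$ of arbitrarily large
cardinality. This contradicts Lemma \ref{averages} with $\ee=\delta/2$.
\end{proof}

\section{$X$ is a quotient of $Y_X$}

The classical argument for $\ell_1$ applies to $Y_X$ without change.

\begin{prop}\label{quotient}
$Q$ extends to an operator from $Y_X$ to $X$ which maps the open unit ball onto
the open unit ball. Hence $X$ is isometric to $Y_X/\ker Q$.
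\end{prop}

\begin{proof}
By Proposition \ref{norm}(a), $Q$ extends to $Y_X$ with $\|Q\|\leq1$. Let $x\in X$
and $\eta>0$, and put $r_0=x$. Since $(x_n)$ is dense in $S_X$, we can choose
$n_1,n_2,\ldots$ in turn so that $r_j=r_{j-1}-\|r_{j-1}\|x_{n_j}$ has norm at most
$2^{-j}\eta$. As $\|e_n\|=1$, the series $y=\sum_{j\geq1}\|r_{j-1}\|e_{n_j}$
converges in $Y_X$. It satisfies $Qy=x$ and $\|y\|\leq\|x\|+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that (1) fails. If $X=\{0\}$ take $Y=\{0\}$. Otherwise take $Y=Y_X$, which
is separable. Then (2) holds by Theorem \ref{nosm} and
Proposition \ref{quotient}.

Suppose that (1) holds, and let $(w_n)$ satisfy (\ref{sm}) in $X$ with $p=1$. Let
$T$ be a bounded operator from a Banach space $Y$ onto $X$. By the open mapping
theorem there is a bounded sequence $(y_n)$ in $Y$ with $Ty_n=w_n$. It satisfies
the lower estimate in (\ref{sm}) with constant $\delta/\|T\|$, and an upper
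estimate by the triangle inequality. Hence $Y$ admits an $\ell_1$ spreading model,
and (2) fails.
\end{proof}

\end{document}
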